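# A dual addition formula for Jacobi and continuous $q$-Jacobi polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koornwinder found a dual addition formula for ultraspherical polynomials, extended it to continuous $q$-ultraspherical polynomials, and asked for such a formula for Jacobi polynomials. We prove one for Jacobi and continuous $q$-Jacobi polynomials with $\alpha>\beta>-\frac12$. It is an expansion in an explicit two-variable biorthogonal system whose weight is a positive product of two ($q$-)Racah weights. Its constant term is the linearization formula, and both earlier formulas arise as $\beta\to\alpha$. For Jacobi functions the expansion becomes orthogonal, and we prove that it converges in $L^2$.

## 1. Introduction

Let $R_n^{\alpha,\beta}=P_n^{(\alpha,\beta)}/P_n^{(\alpha,\beta)}(1)$. Answering a question of Askey, Koornwinder [1] observed that the linearization coefficients of $R_l^{\alpha,\alpha}R_m^{\alpha,\alpha}$ are Racah weights. For $0\le g\le m\le l$ he proved the corresponding expansion in Racah polynomials:

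$$
\begin{aligned}
R^{\alpha,\alpha}_{l+m-2g}(x)=\sum_{b=0}^m&\frac{\alpha+b}{\alpha+\frac b2}\,\frac{(-l)_b(-m)_b(2\alpha+1)_b}{4^b(\alpha+1)_b^2\,b!}\,(x^2-1)^b\,R_{l-b}^{\alpha+b,\alpha+b}(x)\,R_{m-b}^{\alpha+b,\alpha+b}(x)\\
&\times{}_4F_3\!\left({-b,\ b+2\alpha,\ -g,\ g-l-m-\alpha-\frac12\atop \alpha+\frac12,\ -l,\ -m};1\right).
\end{aligned}\tag{1}
$$

The strongest extension known to me is his formula for continuous $q$-ultraspherical polynomials [2], which again has $\alpha=\beta$. The Jacobi case is posed as a problem in [1, §7].

For $\alpha\ne\beta$ the linearization coefficients are in general no longer single hypergeometric terms. Gasper [4] determined when they are nonnegative. Rahman [5] expressed them as ${}_9F_8$ series, and as ${}_{10}\phi_9$ series in the $q$-case; see also [6].

For Jacobi functions, Flensted-Jensen and Koornwinder [8] proved positivity of the dual product formula. Hallnäs and Ruijsenaars [9] found its kernel for Gegenbauer functions. The associated dual addition formula in [1, §6] was derived only formally.

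This paper proves two new results.

* **Theorem 1** is a dual addition formula for all $\alpha>\beta>-\frac12$ and $0<q\le1$. At $q=1$ its terms contain the same associated functions as the addition formula for Jacobi polynomials [3], with two degrees and one point in place of one degree and two points. It contains (1) and the formula of [2] as limits.
* **Theorem 2** is the corresponding orthogonal expansion for Jacobi functions, with $L^2$ convergence for every real argument. In particular it makes the formal expansion of [1, §6] rigorous.

As in [3], a second variable is used when $\alpha\neq\beta$. Unlike (1), the expansion in Theorem 1 uses a *biorthogonal* pair of systems of rational functions. In Theorem 2 the two systems are complex conjugates.

Lowering degrees while raising parameters is the method of [1]. Pairing two factorial bases to obtain a Hankel matrix is a classical device (see [12]), and nested Racah weights occur in Tratnik's work [13]. The new ingredients are the operators $B_i,D_i$ and the polynomial $\Psi$ below.

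## 2. The main theorem

### Notation

Write $q=e^{-2\epsilon}$ with $\epsilon\ge0$, and put

$$[z]=\frac{\sinh\epsilon z}{\epsilon},\qquad \{z\}=\cosh\epsilon z,\qquad\langle z\rangle=[z]\{z\}=\tfrac12[2z].$$

For $q=1$ this means $[z]=\langle z\rangle=z$ and $\{z\}=1$. Put $[z]_n=[z][z+1]\cdots[z+n-1]$ and $[n]!=[1]_n$, and likewise for the other two brackets. We use the elementary identities

$$[z+c][z'+c]-[z][z']=[c][z+z'+c],\tag{T1}$$

$$[z][z'+c]-[z+c][z']=[c][z-z'],\tag{T2}$$

$$[z+c]+[z-c]=2[z]\{c\}.\tag{T3}$$

The first two also hold for $\langle\,\cdot\,\rangle$. Primes never denote derivatives.

Unless stated otherwise, $\alpha>\beta>-\frac12$. Put

$$\tau=\alpha+\beta+1,\qquad\delta=\alpha-\beta,\qquad u_\alpha=\frac{\{2\alpha+1\}-x}2,\qquad v_\beta=\frac{\{2\beta+1\}+x}2,$$

and $U_n=u_\alpha u_{\alpha+1}\cdots u_{\alpha+n-1}$, $V_n=v_\beta v_{\beta+1}\cdots v_{\beta+n-1}$. Omitted superscripts always mean $(\alpha,\beta)$.

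With $x=\frac12(z+z^{-1})$, the continuous $q$-Jacobi polynomials in Rahman's form [11, §14.10] are, up to normalization,

$$
R_n^{\alpha,\beta}(x)=\sum_{d=0}^n\frac{[-n]_d[n+\tau]_d}{[d]!\,\langle\alpha+1\rangle_d\{\tau\}_d}\,U_d
={}_4\phi_3\!\left({q^{-n},q^{n+\tau},q^{\alpha+\frac12}z,q^{\alpha+\frac12}/z\atop q^{\alpha+1},-q^{\alpha+1},-q^{\tau}};q,q\right).\tag{2}
$$

At $q=1$ the sum is the normalized Jacobi polynomial.

### The weight

Define the ($q$-)Racah weight

$$
\omega_N(h;A,C,t)=\frac{[N]!}{[h]!\,[N-h]!}\,\frac{[A]_h[C]_{N-h}}{[A+C]_N}\,\frac{[t-2h]\,[t+A-N]_{N-h}\,[t-C-N-h+1]_h}{[t-N-h]_{N+1}},
$$

and let $\tilde\omega_N$ be the same expression with $\langle\,\cdot\,\rangle$ in place of $[\,\cdot\,]$. Fix integers $l\ge m\ge0$ and put $s=l+m$. For integers $0\le g\le m$ and $0\le h\le2g$ set

$$W(g,h)=\tilde\omega_m\big(g;\alpha+\tfrac12,\beta+\tfrac12,s+\beta+\tfrac12\big)\;\omega_{2g}(h;\tau,\delta,2s+\tau).$$

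### The two systems

Let $y,w$ be indeterminates. A monomial $f=y^pw^r$ has *degree* $P=p+r$ and *height* $d=p+2r$. With $\xi=y^2/w$ and $\eta=w/y$ we have $f=\xi^P\eta^d$. Define linear operators by their action on monomials:

$$B_1f=\frac f{[2\beta+1]}\Big([2r+2\beta+1]-[2r]\xi+2\{\tau+d\}\,\eta\,\big([p]-[p+2\beta+1]\xi\big)\Big),$$

$$
\begin{aligned}
B_2f=\frac f{[\delta]_2}\Big(&[p+\delta]_2-2\{1\}[p][p+\delta]\eta+[p-1]_2\,\eta^2\\
&+[2P+2\alpha+2]\,\xi\,\big([2r]-2\{1\}[2r+\delta+1]\eta+[2r+2\delta+2]\eta^2\big)\Big).
\end{aligned}
$$

Terms with a negative power of $y$ or $w$ have coefficient zero. Both operators preserve the constant term and raise the degree by at most one. Define polynomials $\chi_{b,j}(y,w)$, of degree at most $b+j$, by

$$\chi_{0,0}=1,\qquad\chi_{0,j}^{\alpha,\beta}=B_2\,\chi_{0,j-1}^{\alpha+2,\beta}\quad(j\ge1),\qquad\chi_{b,j}^{\alpha,\beta}=B_1\,\chi_{b-1,j}^{\alpha+1,\beta+1}\quad(b\ge1).$$

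For example, $\chi_{1,0}=1-2\{\tau\}y$. We show in §7 that at $q=1$ these are the polynomials in the Jacobi addition formula:

$$\chi_{b,j}=R_j^{\alpha-\beta-1,\beta+b}(2\varrho^2-1)\,\varrho^b\,R_b^{\beta-\frac12,\beta-\frac12}(\cos\psi),\tag{3}$$

where $\varrho\cos\psi=1-2y$ and $\varrho^2=1-4y+4w$.

Define linear maps $E,E^*$ from polynomials of degree at most $m$ to functions of $(g,h)$ by

$$E(y^pw^r)=\frac{\langle-g\rangle_P\langle g-s-\beta-\frac12\rangle_P}{\langle-l\rangle_P\langle-m\rangle_P}\cdot\frac{[-h]_d[h-2s-\tau]_d}{[-2g]_d[2g-2s-2\beta-1]_d},\tag{4}$$

$$E^*(y^pw^r)=\frac{\langle\alpha+\frac12+g\rangle_P\langle s+\tau-g\rangle_P}{\langle l+\tau\rangle_P\langle m+\tau\rangle_P}\cdot\frac{[\tau+h]_d[2s+2\tau-h]_d}{[2\alpha+1+2g]_d[2s+2\tau-2g]_d}.$$

The expression (4) is defined to be $0$ when $d>h$. Put

$$Q_{b,j}=E\chi_{b,j},\qquad Q^*_{b,j}=E^*\chi_{b,j}.$$

### The coefficients

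Throughout, $k=b+j$ and $a=b+2j$. Put $\gamma_{b,j}=\{\tau\}_{2k}\langle\alpha+1\rangle_a$ and

$$
H_{b,j}=\frac{[b]!\,[2\beta+b]_b\{\tau+a-1\}_b\{\delta+2j+1\}_b}{4^b\,\langle\beta+\frac12\rangle_b\,\gamma_{b,j}}\cdot\frac{\langle j\rangle!\,\langle\alpha+k\rangle_j\langle\delta+j\rangle_j\langle\beta+b+1\rangle_j}{[\delta]_{2j}}>0,
$$

$$K_{b,j}(x)=\frac{(-1)^b}{\gamma_{b,j}^2}\,\langle-l\rangle_k\langle-m\rangle_k\langle-l-\beta\rangle_j\langle-m-\beta\rangle_j\,U_aV_b,$$

$$F_{b,j}(x)=K_{b,j}(x)\,R_{l-k}^{\alpha+a,\beta+b}(x)\,R_{m-k}^{\alpha+a,\beta+b}(x).$$

**Theorem 1.** *Let $0<q\le1$, $\alpha>\beta>-\frac12$ and $l\ge m\ge0$. The weights $W(g,h)$ are positive and have sum $1$. For $b+j\le m$ and $b'+j'\le m$,*

$$\sum_{g,h}W(g,h)\,Q_{b,j}(g,h)\,Q^*_{b',j'}(g,h)=\begin{cases}H_{b,j}&\text{if }(b,j)=(b',j'),\\0&\text{otherwise,}\end{cases}\tag{5}$$

$$\sum_{g,h}W(g,h)\,Q^*_{b,j}(g,h)\,R^{\alpha,\beta}_{l+m-h}(x)=F_{b,j}(x).\tag{6}$$

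*For all $0\le g\le m$ and $0\le h\le 2g$ we have the **dual addition formula***

$$R^{\alpha,\beta}_{l+m-h}(x)=\sum_{b+j\le m}\frac{K_{b,j}(x)}{H_{b,j}}\,R_{l-k}^{\alpha+a,\beta+b}(x)\,R_{m-k}^{\alpha+a,\beta+b}(x)\,Q_{b,j}(g,h).\tag{7}$$

The case $b=j=0$ of (6) is the linearization formula $R_lR_m=\sum_{g,h}W(g,h)R_{l+m-h}$. For Jacobi polynomials the coefficient in (7) is

$$
\frac{K_{b,j}}{H_{b,j}}=\frac{(-4)^b(\beta+\frac12)_b(\alpha-\beta)_j\,(-l)_k(-m)_k(-l-\beta)_j(-m-\beta)_j}{b!\,j!\,(2\beta+b)_b(\alpha+1)_a(\alpha+k)_j(\beta+b+1)_j}\Big(\frac{1-x}2\Big)^a\Big(\frac{1+x}2\Big)^b .
$$

For $m\geq 1$ the $Q_{b,j}$ do not span all functions of $(g,h)$. By (7), their span contains all functions of $h$.

The proof transfers the problem to polynomials in $y,w$, equipped with the linear functional

$$\mu^{\alpha,\beta}(y^pw^r)=\frac{\langle\alpha+\frac12\rangle_P}{\langle\tau\rangle_P}\cdot\frac{[\tau]_d}{[2\alpha+1]_d}.\tag{8}$$

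This functional does not depend on $l$ or $m$.

## 3. The moments of $W$

**Lemma 1.** *The weight $W$ is positive. For polynomials $f,f'$ of degree at most $m$,*

$$\sum_{g,h}W\cdot Ef\cdot E^*f'=\mu(ff').$$

*Proof.* Suppose that $A,C>0$, $t>2N$ and $t>2N+C-1$. Then every factor of $\omega_N(h;A,C,t)$ is positive. Both factors of $W$ satisfy these conditions. The weight can be rewritten as

$$\frac{[1-t-A]_N[C]_N}{[1-t]_N[A+C]_N}\cdot\frac{[t-2h]}{[t]}\,\frac{[-t]_h[A]_h[C+N-t]_h[-N]_h}{[h]!\,[1-t-A]_h[1-C-N]_h[1-t+N]_h}.$$

Hence $\sum_{h=0}^N\omega_N=1$, by the terminating very-well-poised ${}_6\phi_5$ sum [10, (II.21)], or Dougall's ${}_5F_4$ sum when $q=1$. The same holds for $\tilde\omega_N$, on replacing $\epsilon$ by $2\epsilon$.

Directly from the definition of $\omega_N$,

$$\omega_N(h;A,C,t)\,\frac{[A+h]_d[A+t-h]_d}{[A+C+N]_d[A+t-N]_d}=\frac{[A]_d}{[A+C]_d}\,\omega_N(h;A+d,C,t),$$

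$$\omega_N(h;A,C,t)\,\frac{[-h]_d[h-t]_d}{[-N]_d[C+N-t]_d}=\frac{[A]_d}{[A+C]_d}\,\omega_{N-d}(h-d;A+d,C,t-2d)\qquad(d\le h).$$

Therefore, for $d\le N$ and any $d'\ge0$,

$$\sum_{h=0}^N\omega_N(h;A,C,t)\,\frac{[-h]_d[h-t]_d}{[-N]_d[C+N-t]_d}\,\frac{[A+h]_{d'}[A+t-h]_{d'}}{[A+C+N]_{d'}[A+t-N]_{d'}}=\frac{[A]_{d+d'}}{[A+C]_{d+d'}}.\tag{9}$$

Let $f,f'$ be monomials with degrees $P,P'$ and heights $d,d'$. Terms with $g<P$ vanish. If $g\ge P$, then $d\le2P\le2g$, so (9) evaluates the sum over $h$ as $[\tau]_{d+d'}/[2\alpha+1]_{d+d'}$. By (9) for $\tilde\omega_m$, the remaining sum over $g$ is $\langle\alpha+\frac12\rangle_{P+P'}/\langle\tau\rangle_{P+P'}$. ∎

## 4. Orthogonality of the $\chi_{b,j}$

Define lowering operators by

$$D_1\,y^pw^r=[p]\{\delta+d\}\,y^{p-1}w^r+\langle r\rangle\,y^pw^{r-1},$$

$$D_2\,y^pw^r=[p][p-1]\,y^{p-2}w^r+4\langle r\rangle\langle P+\beta\rangle\,y^pw^{r-1}.$$

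**Lemma 2.** *For all polynomials $f,f'$,*

$$\mu(f\,B_1f')=-\frac{\mu^{\alpha+1,\beta+1}(f'D_1f)}{4\{\tau\}_2\langle\alpha+1\rangle},\qquad\mu(f\,B_2f')=\frac{\mu^{\alpha+2,\beta}(f'D_2f)}{16\{\tau\}_2\langle\alpha+1\rangle_2}.$$

*Proof.* Let $f=y^pw^r$ and $f'=y^{p'}w^{r'}$. Put $M=\mu(ff')$ and

$$X=2(\tau+P+P'),\qquad Y=X-2\beta-1,\qquad Z=\tau+d+d'.$$

Note that $2Z=X+2r+2r'$. By (8), multiplying $ff'$ by $\xi$ multiplies its moment by $[Y]/[X]$. Independently, multiplying by $\eta^n$ multiplies the moment by $[Z]_n/[Z+\delta]_n$. Also by (8), whenever the monomials on the left are polynomials,

$$\frac{\mu^{\alpha+1,\beta+1}(ff'/y)}{4\{\tau\}_2\langle\alpha+1\rangle}=\frac{2M[Z]}{[X][Z+\delta]},\qquad\frac{\mu^{\alpha+1,\beta+1}(ff'/w)}{4\{\tau\}_2\langle\alpha+1\rangle}=\frac{2M}{[X]},$$

$$\frac{\mu^{\alpha+2,\beta}(ff'/y^2)}{16\{\tau\}_2\langle\alpha+1\rangle_2}=\frac M{[Z+\delta]_2},\qquad\frac{\mu^{\alpha+2,\beta}(ff'/w)}{16\{\tau\}_2\langle\alpha+1\rangle_2}=\frac{M[Y]}{[X][Z+\delta]_2}.$$

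*First identity.* By (T1) and (T2) with $c=2\beta+1$,

$$\mu(fB_1f')=\frac{M}{[X][Z+\delta]}\Big([X+2r'][Z+\delta]-2\{\tau+d'\}[Y-p'][Z]\Big).$$

So we must show that

$$\big([X+2r']+[2r]\big)[Z+\delta]=\big(2\{\tau+d'\}[Y-p']-2\{\delta+d\}[p]\big)[Z].$$

By (T3),

$$2\{\tau+d'\}[Y-p']=[X+2r'+\delta]+[2P+\delta],\qquad2\{\delta+d\}[p]=[2P+\delta]-[2r+\delta].$$

Applying (T3) again shows that both sides equal $2[Z][Z+\delta]\{Z-2r\}$.

*Second identity.* We have

$$[p'+\delta]_2[Z+\delta]_2-2\{1\}[p'][p'+\delta][Z][Z+\delta+1]+[p'-1]_2[Z]_2=[\delta]_2[Z+p'+\delta]_2,$$

$$[2r'][Z+\delta]_2-2\{1\}[2r'+\delta+1][Z][Z+\delta+1]+[2r'+2\delta+2][Z]_2=[\delta]_2[2r'-2Z].$$

To see this, regard $Z$ as a free variable. Each side is a linear combination of $1$ and $e^{\pm2\epsilon Z}$, or a polynomial of degree at most two if $\epsilon=0$. So three real values of $Z$ suffice. The cases $Z=0$ and $Z=-\delta-1$ are immediate. At $Z=-1$ the two identities reduce to (T2) and (T1), respectively, with $c=2$.

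Now $Z+p'+\delta=Y-p$, $\;2Z-2r'=X+2r$, and $2P'+2\alpha+2=X-2P-2\beta$. After multiplication by $[X][Z+\delta]_2/M$, the claim becomes

$$[X]\big([Y-p]_2-[p][p-1]\big)=[Y]\big([X-2P-2\beta][X+2r]+[2P+2\beta][2r]\big).$$

By (T1), both sides equal $[X][Y][Y-2p+1]$. ∎

Iterating Lemma 2 gives

$$\mu(f\chi_{b,j})=\frac{(-1)^b}{4^a\gamma_{b,j}}\;\mu^{\alpha+a,\beta+b}\big(D_2^jD_1^bf\big).\tag{10}$$

In the product $D_2^jD_1^b$, here and below, every $D_1$ has parameter $\delta$ and every $D_2$ has $\beta+b$ in place of $\beta$.

**Lemma 3.** *The $\chi_{b,j}$ are mutually orthogonal for $\mu$, and $\mu(\chi_{b,j}^2)=H_{b,j}$. Those with $b+j\le m$ form a basis of the polynomials of degree at most $m$.*

*Proof.* Order the monomials lexicographically by $(d,p)$. For a monomial $f$, the leading terms of $B_1f$ and $B_2f$ are

$$-\frac{\{\tau+d\}[p+2\beta+1]}{\langle\beta+\frac12\rangle}\,yf\qquad\text{and}\qquad\frac{4\langle P+\alpha+1\rangle\langle r+\delta+1\rangle}{[\delta]_2}\,wf.$$

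By induction, the leading term of $\chi_{b,j}$ is

$$(-1)^b\,\frac{\{\tau+a-1\}_b[2\beta+b]_b}{\langle\beta+\frac12\rangle_b}\cdot\frac{4^j\langle\alpha+k\rangle_j\langle\delta+j\rangle_j}{[\delta]_{2j}}\;y^bw^j.\tag{11}$$

The first term of $D_1$ lowers both $d$ and $p$ by one. Its second term, and both terms of $D_2$, lower $d$ by two. Hence $D_2^jD_1^b$ kills every monomial preceding $y^bw^j$, while

$$D_2^jD_1^b\,y^bw^j=[b]!\,\{\delta+2j+1\}_b\;4^j\langle j\rangle!\,\langle\beta+b+1\rangle_j.$$

Together with (10) and (11), this gives the orthogonality and the norms. The last assertion follows by counting dimensions. ∎

## 5. A polynomial that represents $R_{s-h}$

Put $\theta=-s-\beta$ and

$$T_d=\frac{U_d\,R_{s-d}^{\alpha+d,\beta}(x)}{\langle\alpha+1\rangle_d\{\tau\}_d}\quad(0\le d\le s),\qquad c_{p,r}=\frac{(-1)^r\langle P+\theta\rangle_r}{[p]!\,\langle r\rangle!}.$$

Define

$$\Psi=\Psi_{l,m}^{\alpha,\beta}=\sum_{p+r\le m}4^P\langle-l\rangle_P\langle-m\rangle_P\;c_{p,r}\,T_d\;y^pw^r.$$

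**Lemma 4.** $(E\Psi)(g,h)=R_{s-h}(x)$.

*Proof.* We first prove the Newton expansion

$$R_{s-h}=\sum_{d=0}^h\frac{[-h]_d[h-2s-\tau]_d}{[d]!}\,T_d\qquad(0\le h\le s).\tag{12}$$

By (T2), for $d\ge1$,

$$[-n]_d[n+c]_d-[1-n]_d[n+c-1]_d=-[d][2n+c-1]\,[1-n]_{d-1}[n+c]_{d-1}.\tag{13}$$

With $c=\tau$, this and (2) give

$$R_{n-1}-R_n=\frac{[2n+\tau-1]}{\langle\alpha+1\rangle\{\tau\}}\,u_\alpha R_{n-1}^{\alpha+1,\beta}.$$

Next apply (13) with $n=h+1$ and $c=-2s-\tau$. It shows that, when $h$ increases by one, the right side of (12) increases by

$$\frac{[2(s-h)+\tau-1]}{\langle\alpha+1\rangle\{\tau\}}\,u_\alpha$$

times the right side of (12) for $(\alpha+1,\beta,s-1,h)$. So (12) follows by induction on $h$.

Now put $\Lambda_n=[n-2g][n+2g+2\theta-1]$. We claim that

$$\frac{\Lambda_0\Lambda_1\cdots\Lambda_{d-1}}{[d]!}=\sum_{p+2r=d}c_{p,r}\,\Lambda_0\Lambda_2\cdots\Lambda_{2P-2}.\tag{14}$$

By (T1), $\Lambda_{d-1}-\Lambda_{2P}=-[p+1][d+2P+2\theta-2]$. So the induction step from $d-1$ to $d$ requires

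$$[d]\,c_{p,r}=c_{p-1,r}-[p+1][d+2P+2\theta-2]\,c_{p+1,r-1},$$

where coefficients with a negative index are zero. This is clear for $r=0$. For $r\ge1$, removing common factors leaves

$$[p+2r][z+2r]=[p][z]+[2r][p+z+2r],\qquad z=2P+2\theta-2,$$

which is (T1). This proves (14).

Finally, for $d\le h$, formula (4) says that

$$4^P\langle-l\rangle_P\langle-m\rangle_P\,E(y^pw^r)=[-h]_d[h-2s-\tau]_d\;\frac{\Lambda_0\Lambda_2\cdots\Lambda_{2P-2}}{\Lambda_0\Lambda_1\cdots\Lambda_{d-1}}.$$

Terms of (14) with $P>m$ vanish, because $\Lambda_{2g}=0$ and $g\le m$. Thus (14) turns $E\Psi$ into the right side of (12). ∎

**Lemma 5.** *For $m\ge1$,*

$$D_1\Psi=\frac{4\langle l\rangle\langle m\rangle}{\{\tau\}_2\langle\alpha+1\rangle}\,u_\alpha v_\beta\,\Psi_{l-1,m-1}^{\alpha+1,\beta+1},$$

$$D_2\Psi=\frac{16\langle l\rangle\langle m\rangle\langle l+\beta\rangle\langle m+\beta\rangle}{\{\tau\}_2\langle\alpha+1\rangle_2}\,u_\alpha u_{\alpha+1}\,\Psi_{l-1,m-1}^{\alpha+2,\beta}.$$

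*Proof.* We need the contiguous relation

$$v_\beta R_{n-1}^{\alpha,\beta+1}=\{\tau\}\{\delta\}R_n^{\alpha,\beta}+\frac{\langle n+\beta\rangle}{\langle\alpha+1\rangle}\,u_\alpha R_{n-1}^{\alpha+1,\beta}\qquad(n\ge1).\tag{15}$$

To prove it, compare coefficients of $U_d$, using (2) and $v_\beta U_d=\{\tau+d\}\{\delta+d\}U_d-U_{d+1}$. The case $d=0$ is clear. For $d\ge1$, removing common factors leaves

$$[n+\tau+d-1]\big([d-n]\{\delta+d\}+[n]\{\delta\}\big)=[d]\big(\langle\alpha+d\rangle+\langle n+\beta\rangle\big).$$

By (T3), both sides equal $[d][n+\tau+d-1]\{\delta+d-n\}$.

Both $D_1\Psi$ and $D_2\Psi$ have degree at most $m-1$. So let $P\le m-1$, which gives $d+2\le s$. Put

$$L=\frac{(-1)^r\,4^{P+1}\langle-l\rangle_{P+1}\langle-m\rangle_{P+1}}{[p]!\,\langle r\rangle!}.$$

The coefficient of $y^pw^r$ in $D_1\Psi$ is

$$L\,\langle P+\theta+1\rangle_r\,\big(\{\delta+d+1\}T_{d+1}-\langle\theta+d+1\rangle T_{d+2}\big).$$

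Apply (15) with $\alpha+d+1$ in place of $\alpha$ and $n=s-d-1$. The last factor becomes $u_\alpha v_\beta T_d'/(\{\tau\}_2\langle\alpha+1\rangle)$, where $T_d'$ is $T_d$ for the parameters $(\alpha+1,\beta+1,s-2)$. For these parameters $\theta$ becomes $\theta+1$. This proves the first formula.

The coefficient of $y^pw^r$ in $D_2\Psi$ is

$$4L\,\langle P+\theta+2\rangle_r\,T_{d+2}\,\big(\langle P+1-l\rangle\langle P+1-m\rangle-\langle P+1+\beta\rangle\langle P+1+\theta\rangle\big).$$

By (T2), the last factor is $\langle l+\beta\rangle\langle m+\beta\rangle$. Also $T_{d+2}=u_\alpha u_{\alpha+1}T_d''/(\{\tau\}_2\langle\alpha+1\rangle_2)$, where $T''_d$ is $T_d$ for $(\alpha+2,\beta,s-2)$. For these parameters $\theta$ becomes $\theta+2$. This proves the second formula. ∎

## 6. Proof of Theorem 1

Lemmas 1 and 3 give the assertions about $W$ and the biorthogonality (5).

Put $\Pi=\Pi_{l,m}^{\alpha,\beta}=\mu(\Psi)$. By Lemmas 1 and 4, $\Pi=\sum_{g,h}W R_{s-h}$. The same two lemmas, followed by (10) and Lemma 5, give

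$$\sum_{g,h}W\,Q^*_{b,j}\,R_{s-h}=\mu(\Psi\chi_{b,j})=K_{b,j}\;\Pi_{l-k,m-k}^{\alpha+a,\beta+b}.\tag{16}$$

We now show that $\Pi_{l,m}^{\alpha,\beta}=R_lR_m$ for all admissible parameters, by induction on $m$. The case $m=0$ is trivial, so let $m\ge1$. By continuity it is enough to treat a dense set of $\epsilon>0$.

For a polynomial $f$ in $x=\frac12(z+z^{-1})$, let $f_\pm$ be its value after the substitution $z\mapsto q^{\pm1}z$. Put

$$\mathcal Mf=A(z)f_++A(z^{-1})f_-,\qquad A(z)=\frac{(1-q^{\alpha+\frac12}z)(1+q^{\beta+\frac12}z)}{(1+q^\tau)(1-z^2)}.$$

The standard $q$-difference equation and forward shift relation [11, §§14.1, 14.10] state that

$$\mathcal MR_n=\frac{\{2n+\tau\}}{\{\tau\}}R_n,\qquad(R_n)_+-(R_n)_-=\text{const}\cdot(z-z^{-1})\,R_{n-1}^{\alpha+1,\beta+1}.$$

Since $A(z)+A(z^{-1})=1$, we have

$$\mathcal M(ff')=(\mathcal Mf)(\mathcal Mf')+A(z)A(z^{-1})(f_+-f_-)(f'_+-f'_-).$$

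Put $\kappa=\{2l+\tau\}\{2m+\tau\}/\{\tau\}^2$. It follows that $(\mathcal M-\kappa)(R_lR_m)$ is a constant multiple of

$$G=u_\alpha v_\beta\,R_{l-1}^{\alpha+1,\beta+1}R_{m-1}^{\alpha+1,\beta+1}.$$

On the other hand,

$$E^*y=\frac{\{2s+3\tau\}-\{2(s-h)+\tau\}}{2\epsilon^2[2l+2\tau][2m+2\tau]},\qquad y=\frac{1-\chi_{1,0}}{2\{\tau\}}.$$

Together with $\{2s+3\tau\}\{\tau\}-\epsilon^2[2l+2\tau][2m+2\tau]=\{2l+\tau\}\{2m+\tau\}$, these give

$$\frac{\{2(s-h)+\tau\}}{\{\tau\}}=\kappa+\text{const}\cdot Q^*_{1,0}(g,h).$$

By (16) and the induction hypothesis, $(\mathcal M-\kappa)\Pi$ is therefore also a constant multiple of $G$.

For $0\le n\le s$, the analytic function $\epsilon\mapsto\{2n+\tau\}\{\tau\}-\{2l+\tau\}\{2m+\tau\}$ is not identically zero. For $n<s$ this is seen by letting $\epsilon\to\infty$, and for $n=s$ the function is $\epsilon^2[2l][2m]$. So, outside a discrete set of $\epsilon$, the operator $\mathcal M-\kappa$ is invertible on polynomials of degree at most $s$. Then $\Pi$ and $R_lR_m$ are both multiples of $(\mathcal M-\kappa)^{-1}G$. Both equal $1$ at $x=\{2\alpha+1\}$, so they coincide. This completes the induction.

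Now (16) is (6). By Lemma 3 and (16),

$$\Psi=\sum_{b+j\le m}\frac{F_{b,j}}{H_{b,j}}\,\chi_{b,j}.$$

Applying $E$ and using Lemma 4 gives (7). ∎

## 7. The cases $q=1$ and $\alpha=\beta$

**Proof of (3).** For $q=1$, formula (8) says that $\xi$ and $\eta$ are independent beta variables with parameters $(\alpha+\frac12,\beta+\frac12)$ and $(\tau,\delta)$. In the variables $y=\xi\eta$, $w=\xi\eta^2$, the density is a multiple of $(y-w)^{\delta-1}(w-y^2)^{\beta-\frac12}$. So $\mu$ is integration against the probability measure

$$\text{const}\cdot(1-\varrho^2)^{\alpha-\beta-1}\varrho^{2\beta+1}(\sin\psi)^{2\beta}\,d\varrho\,d\psi\qquad(0<\varrho<1,\ 0<\psi<\pi).\tag{17}$$

The right sides of (3) are orthogonal for this measure, as one sees by integrating first over $\psi$. They have leading monomial $y^bw^j$ in the order of Lemma 3, and value $1$ at $y=w=0$. These properties characterize $\chi_{b,j}$. ∎

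**Recovery of the formulas of [1] and [2].** Let $\beta\uparrow\alpha$. Then $W$ concentrates on $h=2g$, where the second factor of (4) tends to $1$. So in the limit both $(Ef)(g,2g)$ and $\mu(f)$ depend only on $f(y,y)$.

The limiting moments are $\langle\alpha+\frac12\rangle_P/\langle2\alpha+1\rangle_P$. Up to a dilation, they are those of a little $q^2$-Jacobi measure, or of a beta measure if $q=1$. This measure is positive and has infinite support.

For $j\ge1$, the norm $H_{b,j}$ has a simple pole at $\delta=0$, and $\chi_{b,j}$ has at most a simple pole. So $\chi_{b,j}/H_{b,j}$ has a polynomial limit, whose squared norm is $\lim 1/H_{b,j}=0$. This limit therefore vanishes on $w=y$, and the terms with $j\ge1$ drop out of (7).

For $j=0$, the limits of $\chi_{b,0}(y,y)$ are the orthogonal polynomials of the limiting measure, normalized at $0$:

$$\sum_{P=0}^b\frac{\langle-b\rangle_P\langle b+2\alpha\rangle_P}{\langle P\rangle!\,\langle\alpha+\frac12\rangle_P}\,y^P.$$

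Hence

$$Q_{b,0}(g,2g)\longrightarrow\sum_{P=0}^b\frac{\langle-b\rangle_P\langle b+2\alpha\rangle_P\langle-g\rangle_P\langle g-s-\alpha-\frac12\rangle_P}{\langle P\rangle!\,\langle\alpha+\frac12\rangle_P\langle-l\rangle_P\langle-m\rangle_P}.$$

For $q=1$ this is the Racah polynomial in (1). For $q<1$ it is the $q$-Racah polynomial of [2], whose base is our $q^2$. Thus (7) reduces to the dual addition formulas of [1] and [2].

## 8. Jacobi functions

In this section $q=1$ and $i=\sqrt{-1}$. A sign $\pm$ inside a gamma function or shifted factorial denotes the product over both signs. Put

$$\varphi_\lambda^{\alpha,\beta}(t)={}_2F_1\big(\tfrac\tau2+i\lambda,\tfrac\tau2-i\lambda;\alpha+1;-\sinh^2t\big).$$

This is $\phi^{(\alpha,\beta)}_{2\lambda}(t)$ in the notation of [1].

Let $a_2=\bar a_1$ and $a_4=\bar a_3$ have positive real parts. The Wilson distribution $\mathrm{Wil}(a_1,a_2,a_3,a_4)$ on $z>0$ has density

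$$\frac{\Gamma(a_1+a_2+a_3+a_4)}{2\pi\prod_{n<n'}\Gamma(a_n+a_{n'})}\cdot\frac{\prod_n\Gamma(a_n\pm iz)}{\Gamma(\pm2iz)}.$$

By Wilson's integral [11, §9.1], this expression has integral $1$ whenever all $\operatorname{Re}a_n>0$.

Fix real $\lambda_1,\lambda_2$, and put $S=\lambda_1+\lambda_2$ and $\Delta=\lambda_1-\lambda_2$. Let $\mathcal W$ be the probability distribution of $(\sigma,\lambda)\in(0,\infty)^2$ with the following marginal and conditional laws:

$$\frac\sigma2\sim\mathrm{Wil}\Big(\frac{\alpha+\frac12-iS}2,\frac{\alpha+\frac12+iS}2,\frac{\beta+\frac12-i\Delta}2,\frac{\beta+\frac12+i\Delta}2\Big),$$

$$\lambda\mid\sigma\ \sim\ \mathrm{Wil}\big(\tfrac\tau2-iS,\ \tfrac\tau2+iS,\ \tfrac\delta2-i\sigma,\ \tfrac\delta2+i\sigma\big).$$

In the formulas of §2, substitute $x=\cosh2t$ and

$$l=-\tfrac\tau2+i\lambda_1,\quad m=-\tfrac\tau2+i\lambda_2,\quad s-h=-\tfrac\tau2+i\lambda,\quad2g=-\alpha-\tfrac12+iS-i\sigma.\tag{18}$$

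This gives, now for all nonnegative indices,

$$E(y^pw^r)=\frac{\big(\frac12(\alpha+\frac12-iS\pm i\sigma)\big)_P}{(\frac\tau2-i\lambda_1)_P(\frac\tau2-i\lambda_2)_P}\cdot\frac{(\frac\tau2-iS\pm i\lambda)_d}{(\alpha+\frac12-iS\pm i\sigma)_d},$$

$$F_{b,j}(t)=\frac{\sinh^{2a}t\,\cosh^{2b}t}{(\alpha+1)_a^2}\prod_{n=1}^2\big(\tfrac\tau2-i\lambda_n\big)_k\big(\tfrac{\delta+1}2-i\lambda_n\big)_j\;\varphi_{\lambda_n}^{\alpha+a,\beta+b}(t).$$

As before, put $Q_{b,j}=E\chi_{b,j}$.

**Theorem 2.** *Let $\alpha>\beta>-\frac12$. The functions $Q_{b,j}(\sigma,\lambda)$ are orthogonal in $L^2(\mathcal W)$, with squared norms $H_{b,j}$. For every real $t$,*

$$\varphi_\lambda^{\alpha,\beta}(t)=\sum_{b,j\ge0}\frac{F_{b,j}(t)}{H_{b,j}}\,Q_{b,j}(\sigma,\lambda)\qquad\text{in }L^2(\mathcal W).\tag{19}$$

*The constant term is the dual product formula $\varphi_{\lambda_1}(t)\varphi_{\lambda_2}(t)=\int\varphi_\lambda(t)\,d\mathcal W$.*

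*The same holds for $\alpha=\beta>-\frac12$, with the conditional law replaced by $\lambda=\sigma$ and only the terms $j=0$ retained.*

In the last case $Q_{b,0}$ is a multiple of a Wilson polynomial, and (19) is the formal expansion of [1, §6].

*Proof.* **Orthogonality.** Shifting $a_1,a_2$ in Wilson's integral gives

$$\int\frac{(a_1\pm iz)_d}{(a_1+a_3)_d(a_1+a_4)_d}\,\frac{(a_2\pm iz)_{d'}}{(a_2+a_3)_{d'}(a_2+a_4)_{d'}}\,d\mathrm{Wil}=\frac{(a_1+a_2)_{d+d'}}{(a_1+a_2+a_3+a_4)_{d+d'}}.$$

Apply this first to $\lambda$ and then to $\sigma/2$. For monomials $f,f'$ we obtain $\int Ef\;\overline{Ef'}\,d\mathcal W=\mu(ff')$. The case $f=f'$ has a nonnegative integrand, so it shows that $Ef\in L^2$ and justifies Fubini's theorem in general. Orthogonality now follows from Lemma 3.

**Taylor coefficients.** Expand (7) in powers of $u=(1-x)/2$. The coefficient of $u^n$ involves only the finitely many terms with $a\le n$. It gives an identity between two fixed rational functions of $(l,m,g,h)$, valid at all integer points with $l\ge m\ge g\ge n$ and $2g\ge h\ge n$.

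These points are Zariski dense, so the identity also holds at the values (18), where no denominator vanishes. Since $u=-\sinh^2t$, formula (19) holds as an identity of formal power series in $t$. Each coefficient is a finite linear combination of the $Q_{b,j}$.

**Convergence.** By Stirling's formula, the density of $\mathcal W$ is at most

$$C(1+\sigma+\lambda)^C\,e^{\pi\sigma-2\pi\max(\sigma,\lambda)}$$

for some constant $C$. Since $2<\pi$, we have $e^\lambda\in L^2(\mathcal W)$.

The Laplace-type representation [7] states that $\varphi_\lambda(t)$ is the integral, against the measure (17), of

$$\big(\cosh^2t+2\varrho\cos\psi\,\sinh t\cosh t+\varrho^2\sinh^2t\big)^{i\lambda-\tau/2}.$$

For real $t$ the base is at least $e^{-2|t|}$. So there is a connected complex neighbourhood $\Omega$ of $\mathbb R$ on which, for all $\varrho$ and $\psi$, the base is nonzero and has argument in $(-1,1)$. On $\Omega$ the function $\varphi_\lambda$ is holomorphic, and $|\varphi_\lambda(t)|\le\text{const}\cdot e^\lambda$ locally uniformly in $t$.

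Consequently, for every $G\in L^2(\mathcal W)$, the function

$$I_G(t)=\int\varphi_\lambda(t)\,\overline G\,d\mathcal W$$

is holomorphic on $\Omega$ and may be differentiated under the integral sign.

If $G$ is orthogonal to all $Q_{b,j}$, the formal identity shows that all Taylor coefficients of $I_G$ at $0$ vanish. So $I_G=0$. Hence, for every real $t$, the function $\varphi_\lambda(t)$ lies in the closed span of the $Q_{b,j}$.

If $G=Q_{b,j}$, then $I_G$ and $F_{b,j}$ have the same Taylor series at $0$. Both are analytic on $\mathbb R$, so they agree there. This proves (19) and the dual product formula.

For $\alpha=\beta$ the same three steps apply. One uses only the Wilson integral in $\sigma/2$, the limit of (7) found in §7, and the limit of the measure (17), which is supported on $\varrho=1$. The density of $\sigma$ is at most $C(1+\sigma)^Ce^{-\pi\sigma}$, so again $e^\lambda\in L^2(\mathcal W)$. ∎
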